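# DUNE potential for sub-GeV dark matter from exclusive ρ⁰ production in proton beam dump mode

Claude

*Autonomous unpublished manuscript*

**Abstract:** The DUNE near detector can search for dark matter made when the 120 GeV proton beam strikes a dump. Existing projections rely mainly on electron recoils, whose rate is suppressed for dark matter heavier than about 200 MeV. We propose the reaction χ Ar → χ ρ⁰ + slow nuclear fragments, with ρ⁰ → π⁺π⁻. G-parity removes the axial current from its leading neutrino background, so one hadronic tensor governs signal and background. With this tensor fixed by measured ρ production, the irreducible background is at most 7.5 times the neutrino–electron background for any neutrino flux. Take a dark photon three times heavier than the dark matter, and a dark matter energy of 35 GeV. Adding the new channel to the best existing dump-mode analysis then lowers the three-month limit on $Y$ by factors of 1.5, 2.0, 3.3 and 6.6 at dark photon masses of 0.78, 1.03, 1.55 and 3 GeV. At the least favourable energy between 12 GeV and the kinematic endpoint, the factors are 1.1, 1.4, 2.1 and 4.1. There is essentially no gain below 0.6 GeV.

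## 1 Introduction:

Dark matter (DM) is known only through gravity. Its other interactions are sought by direct detection, indirect detection and production at accelerators. Below 1 GeV accelerators are especially useful, because they make the particles relativistic. A proton beam can produce a light mediator whose DM decay products scatter in a neutrino detector [1,2]. Sending the protons into a dump removes most of the neutrinos, as MiniBooNE demonstrated [3].

Naaz, Singh and Singh [4] applied this idea to DUNE. They gave contours of 10, 100 and 1000 electron or nucleon recoils in a one-tonne detector, without a background estimate. Other studies treated neutrino-mode backgrounds, off-axis running and shower production [5–7].

The strongest dump-mode projection known to us is that of Brdar et al. [8], who use electron recoils in 50 t of argon. Recent work also uses electrons [9]. Dutta et al. [10] proposed lepton pair production in the nuclear Coulomb field, and mention hadron pairs as a possible extension. Single pions and deep inelastic scattering have also been considered [2,11], but they face large neutral-current backgrounds.

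In this paper we study diffractive ρ⁰ production, which to our knowledge has not been used to detect DM. Its description through the conserved vector current and vector meson dominance is borrowed from neutrino physics [12,13]. What is new is the DM rate, the bound on its background, and the resulting gain over Refs. [8,10]. We express that gain through cross-section ratios, so it does not depend on the normalisation of the DM flux.

## 2 Thermal Relic Light Dark Matter and the Vector Portal:

We use the model of Ref. [4]. A complex scalar χ couples to a dark photon $\gamma_D$ of mass $m$:

$$
\mathcal L=-\tfrac14F_{D\mu\nu}F_D^{\mu\nu}+\tfrac12m^2\gamma_{D\mu}\gamma_D^\mu-\tfrac{\epsilon}{2}F_{D\mu\nu}F^{\mu\nu}+|(\partial_\mu-ig_D\gamma_{D\mu})\chi|^2-m_\chi^2|\chi|^2 . \tag{1}
$$

Away from resonance, the relic abundance at a given $m_\chi$ is controlled by

$$
Y=\epsilon^2\alpha_D\,(m_\chi/m)^4,\qquad \alpha_D=g_D^2/4\pi . \tag{2}
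$$

Numerical results use $m=3m_\chi$. Every signal rate is proportional to $\epsilon^4\alpha_D$. At fixed masses and $\alpha_D$, the limit on $Y$ therefore scales as the square root of the number of events required.

## 3 Production of the Dark Matter Beam:

Dark photons come from meson decays, proton bremsstrahlung with vector meson mixing, and parton collisions. Whatever the mechanism, the electron and ρ⁰ channels see the same DM flux. Their event numbers obey

$$
\frac{N_\rho}{N_e}=\Big\langle \frac{\sigma_\rho(E)}{\sigma_e(E)}\Big\rangle , \tag{3}
$$

where the average is over the DM energies $E$ of the electron events. For $m=3m_\chi$, decay kinematics gives $E\le 60(1+\sqrt5/3)\ {\rm GeV}\simeq105$ GeV.

To choose an illustrative energy, suppose the mediators carry a fraction $x$ of the beam energy, with $dN/dx\propto(1-x)^3/x$. A small on-axis detector adds a weight $x^2$, and $\sigma_e$ adds a weight between $E$ and $E^2$. The mean $x$ is then between 3/7 and 1/2. The scattered DM particle carries about 0.6 of the mediator energy, which gives 30–40 GeV.

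We quote results at 35 GeV. We also quote a bound that holds throughout 12–105 GeV and does not use this illustration.

## 4 Scattering and Cross-Section of the Dark Matter Beam:

Let $\nu$ be the energy transfer, $Q^2$ the virtuality, and $y=\nu/E$. Any class of final states, summed over directions and spins, defines electromagnetic structure functions $W_1$ and $W_2$. The DM current $P=p+p'$ satisfies $P\cdot q=0$, $P^0=2E-\nu$ and $P^2=4m_\chi^2+Q^2$. Contracting it with the target tensor gives

$$
\frac{d^2\sigma}{dQ^2d\nu}=\frac{4\pi\alpha\alpha_D\epsilon^2}{(Q^2+m^2)^2}\,
\frac{(2E-\nu)^2W_2-(4m_\chi^2+Q^2)W_1}{4(E^2-m_\chi^2)} . \tag{4}
$$

Positivity of the transverse and longitudinal cross-sections requires

$$
0\le W_1\le(1+\nu^2/Q^2)\,W_2 . \tag{5}
$$

We drop terms of order $m_\chi^2/E^2$ and $Q^2/4E^2$, which are at the per cent level or below in our applications. Equations (4) and (5) then give

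$$
\frac{d^2\sigma}{dQ^2d\nu}\ge\frac{4\pi\alpha\alpha_D\epsilon^2}{(Q^2+m^2)^2}\,w\,W_2,\qquad w=1-y-\frac{m_\chi^2y^2}{Q^2}. \tag{6}
$$

The physical region is $w\ge0$. Below we write $\hat\sigma=4\pi\alpha\alpha_D\epsilon^2/m^4$.

### 4.1 Elastic scattering with electrons:

For an electron, $W_2=\delta(\nu-Q^2/2m_e)$ and $W_1=(\nu^2/Q^2)W_2$. Equation (4) becomes the usual recoil formula [1]:

$$
\frac{d\sigma}{dQ^2}=\frac{4\pi\alpha\alpha_D\epsilon^2}{(Q^2+m^2)^2}\Big(1-\frac{Q^2}{X}\Big),\qquad X=\frac{4m_e^2E^2}{m_\chi^2+2m_eE}.
$$

Replacing the propagator by its maximum and ignoring all cuts, we obtain for one argon atom ($Z=18$)

$$
\sigma_e\le\hat\sigma\,ZX/2 . \tag{7}
$$

For $m_\chi^2>2m_eE$, this falls as $1/m_\chi^2$ relative to $\hat\sigma$. At 35 GeV the suppression begins near $m_\chi=190$ MeV.

### 4.2 Exclusive ρ⁰ production on argon:

We select a forward π⁺π⁻ pair with energy $\nu>\nu_0=3$ GeV, accompanied only by slow nuclear fragments. The nucleus may stay intact (coherent production, label $c$) or break up (quasi-elastic production, label $q$).

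**Selection rule.** Let $V^3$ and $A^3$ be the isovector vector and axial currents, and let $V^0$ be the isoscalar electromagnetic current. With $s_W^2=0.23$, and omitting strange-quark currents,

$$
J_{\rm em}=V^3+V^0,\qquad J_{\rm NC}=(1-2s_W^2)V^3-2s_W^2V^0-A^3 . \tag{8}
$$

The pion pair and $V^3$ are G-even, while $V^0$ and $A^3$ are G-odd. Diffraction exchanges vacuum quantum numbers, so only $V^3$ contributes. For these final states,

$$
W^{\mu\nu}_{\rm NC}=c^2\,W^{\mu\nu}_{\rm em},\qquad c^2=(1-2s_W^2)^2=0.292 , \tag{9}
$$

and there is no parity-violating structure function.

For neutrino–electron scattering at small $y$, the corresponding factor is $\tfrac14+(\tfrac12-2s_W^2)^2=0.25$. At equal $Q^2$ and small $y$, the two channels thus have almost the same ratio of DM to neutrino cross-section.

**Hadronic input.** Define $u=1+Q^2/m_\rho^2$, with $m_\rho=0.775$ GeV. The minimum momentum transferred to the target is $q_L=m_\rho^2u/2\nu$. We use the vector dominance form [12,14]

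$$
\nu W_2=\frac{Q^2}{4\pi^2\alpha\,u^2}\sum_{i=c,q}\sigma_i\,e^{-b_iq_L^2},\qquad
b_iq_L^2=\Big(\frac{a_iu}{\nu}\Big)^2,\quad a_i=\tfrac12\sqrt{b_i}\,m_\rho^2 . \tag{10}
$$

This is our model input. We need no assumption about $W_1$ beyond Eq. (5).

For the coherent term, take a uniform sphere of radius $R_A=\sqrt{5/3}\,r_{\rm rms}$. The Glauber formula [14] gives

$$
\sigma_c=\frac{\alpha}{2.4}\,\pi R_A^2\,[1-2\psi(\tau/2)+\psi(\tau)],\qquad
\psi(k)=\frac{2[1-(1+k)e^{-k}]}{k^2},\quad \tau=\frac{3A\sigma_{\rho N}}{2\pi R_A^2}. \tag{11}
$$

Here $\sigma_{\rho N}=26$ mb, and 2.4 is the ρ–photon coupling used in Ref. [13]. The slope is $b_c=r_{\rm rms}^2/3$. For argon, $r_{\rm rms}=3.43$ fm, so

$$
\sigma_c=0.60\ {\rm mb}=1.54\ {\rm GeV}^{-2},\qquad a_c=3.0\ {\rm GeV}.
$$

For the quasi-elastic term we use a nucleon cross-section of $11\ \mu{\rm b}/u^2$. It agrees with the HERMES data at a mean photon–nucleon mass of 4.6 GeV [15]:

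| $Q^2$ (GeV²) | 0.83 | 1.3 | 2.3 | 4.0 |
|---|---|---|---|---|
| Model (μb) | 1.9 | 1.1 | 0.47 | 0.19 |
| HERMES (μb) | 2.46 ± 0.53 | 0.92 ± 0.15 | 0.43 ± 0.08 | 0.16 ± 0.03 |

We take the measured slope $b_q=6.8\ {\rm GeV}^{-2}$ and a nuclear transparency of 0.3. The latter lies between the Glauber limits for long and short coherence length [14], which are 0.17 and 0.46 for our sphere. Hence

$$
\sigma_q=0.13\ {\rm mb}=0.334\ {\rm GeV}^{-2},\qquad a_q=0.78\ {\rm GeV}.
$$

**Signal.** The function $w$ is concave in $y$, equals 1 at $y=0$, and vanishes at

$$
y_m=\frac{2}{1+\sqrt{1+4m_\chi^2/Q^2}} .
$$

Therefore $w\ge1-y/y_m$. Put $r=m^2/m_\rho^2$ and $E'=Ey_m$. Equations (6) and (10) give

$$
\sigma_\rho\ge\hat\sigma\,\frac{m_\rho^4}{4\pi^2\alpha}\sum_i\sigma_iJ_i(E), \tag{12}
$$

$$
J_i=\int_1^\infty\! du\,\frac{u-1}{u^2}\Big(\frac{r}{u-1+r}\Big)^2\Lambda_i,\qquad
\Lambda_i=\int_{\nu_0}^{E'}\frac{d\nu}{\nu}\Big(1-\frac{\nu}{E'}\Big)e^{-(a_iu/\nu)^2}, \tag{13}
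$$

with $\Lambda_i=0$ when $E'<\nu_0$. Dividing by Eq. (7),

$$
\frac{\sigma_\rho}{\sigma_e}\ge\mathcal R(E)\equiv\frac{m_\rho^4}{2\pi^2\alpha ZX}\sum_i\sigma_iJ_i(E). \tag{14}
$$

### 4.3 Neutrino background:

By Eq. (9), neutrinos and antineutrinos of every flavour have the same cross-section,

$$
\frac{d^2\sigma^B_\rho}{dQ^2d\nu}=\frac{G_F^2c^2}{2\pi}\Big[(1-y)W_2+\frac{Q^2}{2E_\nu^2}W_1\Big]
\le\frac{G_F^2c^2}{2\pi}\Big(1-y+\frac{y^2}{2}\Big)W_2 .
$$

Extending the $Q^2$ integral to infinity gives

$$
\sigma^B_\rho\le\frac{G_F^2c^2}{2\pi}\frac{m_\rho^4}{4\pi^2\alpha}\sum_i\sigma_iI_i,\qquad
I_i=\int_{\nu_0}^{E_\nu}\frac{d\nu}{\nu}\Big(1-y+\frac{y^2}{2}\Big)h\Big(\frac{a_i}{\nu}\Big), \tag{15}
$$

where

$$
h(t)=\int_1^\infty du\,\frac{u-1}{u^2}e^{-t^2u^2}=\tfrac12E_1(t^2)-\varphi(t),\qquad
\varphi(t)=e^{-t^2}-\sqrt\pi\,t\,{\rm erfc}\,t , \tag{16}
$$

and $E_1$ is the exponential integral.

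The neutrino–electron cross-section per atom is $\sigma^B_e=2G_F^2Zm_eE_\nu\,g/\pi$. The smallest value of $g$ occurs for muon or tau antineutrinos, $g=s_W^4+\tfrac13(\tfrac12-s_W^2)^2=0.0772$. For every flavour, therefore,

$$
\frac{\sigma^B_\rho}{\sigma^B_e}\le K(E_\nu)=\frac{129\ {\rm GeV}^3}{E_\nu}\sum_i\sigma_iI_i . \tag{17}
$$

**Table 1.** The background ratio. It vanishes below 3 GeV.

| $E_\nu$ (GeV) | 5 | 10 | 20 | 30 | 40 | 60 | 120 |
|---|---|---|---|---|---|---|---|
| $I_c$ | 0.016 | 0.109 | 0.372 | 0.641 | 0.894 | 1.35 | 2.43 |
| $I_q$ | 0.176 | 0.645 | 1.46 | 2.11 | 2.66 | 3.56 | 5.46 |
| $K$ | 2.1 | 4.9 | 6.8 | 7.3 | 7.3 | 7.0 | 6.0 |

The ratio has a broad maximum of 7.3 near 35 GeV. A 30 MeV electron threshold changes it there by less than 1%. Integrating over an arbitrary neutrino flux, the background counts satisfy

$$
B_\rho\le7.5\,B_e . \tag{18}
$$

A soft neutrino spectrum gives a smaller ratio, but we do not use this.

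**Check against data.** Charged-current coherent $\rho^\pm$ production follows from Eq. (15). We replace $c^2$ by $2\cos^2\theta_C$, keep only the coherent term and remove the energy cut. Equation (11) is used with no further adjustment, and we evaluate at the mean beam energy. The measurements are those listed in Ref. [13], and the last two columns are in units of $10^{-40}\ {\rm cm}^2$.

| Experiment | $A$ | $r_{\rm rms}$ (fm) | $E_\nu$ (GeV) | $\sigma_c$ (mb) | $I_c$ | Model | Data |
|---|---|---|---|---|---|---|---|
| NOMAD | 12.8 | 2.5 | 24.8 | 0.164 | 0.745 | 63 | 67.1 ± 5.4 |
| BEBC | 20 | 3.0 | 18 | 0.265 | 0.39 | 53 | 73 ± 23 |

### 4.4 Lepton pair production:

For comparison with Ref. [10], we estimate its channel in the same formalism. Folding the equivalent photon flux of the nucleus with the leading-logarithm photon structure function [16] gives

$$
\nu W_2^{\ell\ell}\simeq\frac{Z^2\alpha^2}{\pi^2}\sum_{\ell=e,\mu}\ln\frac{Q^2}{m_\ell^2}\int_0^1dx\,[x^2+(1-x)^2]\,\Psi\Big(\frac{b_cQ^4}{4\nu^2x^2}\Big). \tag{19}
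$$

Here $\Psi(z)=(1+z)E_1(z)-e^{-z}$, and negative logarithms are set to zero. At this accuracy the process is transverse, so Eq. (6) is an equality.

For $\nu>3$ GeV, $E=35$ GeV and the five masses of Table 2, we find

$$
\sigma_{\ell\ell}/\hat\sigma\simeq0.010,\ 0.012,\ 0.013,\ 0.013,\ 0.009\ {\rm GeV}^2 .
$$

Equation (12) gives 0.18, 0.28, 0.41, 0.61 and 0.73 GeV² for the ρ⁰. The new channel is thus about 20 to 80 times larger.

Equation (19) is an estimate and not a bound. It favours the lepton channel, since it omits both the angular cuts of Ref. [10] and the reduction of the logarithm by the virtuality of the nuclear photon.

## 5 Evaluation Technique:

No simulation is used. The inner integral of Eq. (13) is

$$
\Lambda_i=h\Big(\frac{a_iu}{E'}\Big)-\tfrac12E_1\Big(\frac{a_i^2u^2}{\nu_0^2}\Big)+\frac{\nu_0}{E'}\,\varphi\Big(\frac{a_iu}{\nu_0}\Big). \tag{20}
$$

For $t\lesssim1$,

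$$
h(t)=-\ln t-1.2886+\sqrt\pi\,t-\frac{t^2}{2}+\frac{t^4}{24}-\frac{t^6}{180}+\dots
$$

Table 1 follows by integrating this series term by term.

For $J_i$ we use the trapezoidal rule in $\ln(u-1)$, with nodes $u-1=3^n$. For example, at $r=1$, $E=35$ GeV and $n=-3,\dots,3$,

$$
\Lambda_c=0.56,\ 0.78,\ 0.86,\ 0.69,\ 0.31,\ 0.04,\ 0;\qquad
\Lambda_q=0.80,\ 1.08,\ 1.29,\ 1.35,\ 1.16,\ 0.58,\ 0.10 .
$$

These give $J_c=0.101$ and $J_q=0.203$. The entries of Table 2 are accurate to a few per cent.

**Table 2.** Signal integrals $J_c,\,J_q$ and the ratio $\mathcal R$, for $m=3m_\chi$. Arguments are energies in GeV.

| $m$ (GeV) | $r$ | $J(12)$ | $J(35)$ | $J(105)$ | $\mathcal R(12)$ | $\mathcal R(35)$ | $\mathcal R(105)$ |
|---|---|---|---|---|---|---|---|
| 0.60 | 0.6 | 0.0147, 0.045 | 0.067, 0.125 | 0.151, 0.223 | 1.8 | 1.2 | 0.55 |
| 0.78 | 1 | 0.0196, 0.070 | 0.101, 0.203 | 0.240, 0.369 | 3.9 | 2.5 | 1.0 |
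| 1.03 | 1.75 | 0.0235, 0.105 | 0.144, 0.322 | 0.366, 0.600 | 8.5 | 5.5 | 2.1 |
| 1.55 | 4 | 0.0229, 0.157 | 0.199, 0.543 | 0.584, 1.07 | 23 | 16 | 5.7 |
| 3.00 | 15 | 0.0084, 0.170 | 0.198, 0.838 | 0.830, 1.91 | 65 | 66 | 26 |

**Intermediate energies.** We now show that $\mathcal R(E)\ge\mathcal R(E_b)$ for all $E$ between $E_a=12$ GeV and $E_b=105$ GeV. In the variables $(\ln u,\ln\nu,\ln E)$, every factor of the integrand in Eq. (13) is log-concave:

- The logarithm of $(u-1)/[u(u-1+r)^2]$ has second derivative $-u/(u-1)^2+2(1-r)u/(u-1+r)^2$. This is negative for $r\ge\tfrac12$.
- The exponent $-(a_iu/\nu)^2$ is concave, and the cut $\nu>\nu_0$ defines a half-space.
- The function $-\ln y_m$ is increasing and convex in $-\ln(u-1)$, which is itself convex in $\ln u$. Thus $z=\ln(\nu/E')$ is convex. Since $\ln(1-e^z)$ is concave and decreasing, the last factor is log-concave.

Marginals of log-concave functions are log-concave [17]. Hence $\ln J_i$ is concave in $\ln E$ and lies above its chord.

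On the other hand, $\ln(1/X)$ is convex in $\ln E$ and lies above its tangent at $E_b$. That tangent has slope $-k$, where $k=2-2m_eE_b/(m_\chi^2+2m_eE_b)$. Write $\mathcal R=\mathcal R_c+\mathcal R_q$ and $\theta=\ln(E_b/E)/\ln(E_b/E_a)$. Then

$$
\mathcal R(E)\ge\sum_i\mathcal R_i(E_b)\,\kappa_i^{\theta},\qquad
\kappa_i=\Big(\frac{E_b}{E_a}\Big)^k\frac{J_i(E_a)}{J_i(E_b)} . \tag{21}
$$

In the first four rows of Table 2, both $\kappa_i$ exceed 1.5. In the last row, $\kappa_c=0.63$, $\kappa_q=5.5$ and $\mathcal R_c(E_b)=2.0\,\mathcal R_q(E_b)$. In every row the right side of Eq. (21) is therefore convex in θ with positive slope at $\theta=0$, which proves the claim.

Let $f$ be the fraction of electron events that come from DM above 12 GeV. For any spectrum, Eq. (3) now gives

$$
N_\rho/N_e\ge f\,\mathcal R(105\ {\rm GeV}). \tag{22}
$$

**Statistics.** Brdar et al. [8] place the dump 304 m from the detector. They find $B_e=0.5$ for three months at 0.6 MW and $B_e=4$ for one year at 1.2 MW. For a background $B$, we take the expected 90% upper limit on the signal to be

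$$
s(B)=\tfrac12\chi^2_{0.9}(2B+2)-B , \tag{23}
$$

where $\chi^2_{0.9}(n)$ is the 90% quantile for $n$ degrees of freedom.

The first term reproduces the 3.1 and 8.0 events required in Ref. [8]. We subtract the background in both analyses, which makes our electron-only baseline stronger than the published one. The values needed are

$$
s(0.5)=2.63,\qquad s(4)=3.99,\qquad s(4.25)=4.07,\qquad s(34)=8.76 .
$$

## 6 Constraints on the Model:

- ***Missing energy:*** NA64 gives the leading accelerator limit on an invisible dark photon below about 0.35 GeV [18]. Our channel adds little there.
- ***Monophotons:*** BaBar excludes $\epsilon\gtrsim10^{-3}$ over our mass range [19]. DUNE projections are deepest relative to this limit near the ρ/ω production peak [7,10]. Above about 1 GeV, the improved DUNE limit may remain weaker than BaBar's. A ratio of rates cannot decide this.
- ***Direct detection:*** DAMIC-M strongly constrains the non-resonant scalar as the whole of the dark matter [20]. Beam dump limits do not assume a halo abundance, and Section 8.1 extends our bound to fermions.

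## 7 Results and Discussion:

We count electron and ρ⁰ events together. The signal is multiplied by at least $1+\langle\mathcal R\rangle$, and by Eq. (18) the background is multiplied by at most 8.5. Since $s(B)$ increases with $B$, the limit on $Y$ improves by

$$
\boxed{\;G\equiv\frac{Y_{e}}{Y_{e+\rho}}\ \ge\ \sqrt{\big(1+\langle\mathcal R\rangle\big)\,\frac{s(B_e)}{s(8.5\,B_e)}}\;} \tag{24}
$$

The ratio of $s$ values is 0.645 for the three-month run and 0.456 for the one-year run. Equation (24) does not depend on $\alpha_D$, on the normalisation of the DM flux, or on the neutrino spectrum at given $B_e$. Like the baseline of Ref. [8], it includes only the irreducible neutrino background.

**Table 3.** Improvement in $Y$ over electron recoils. Each pair refers to the three-month and one-year runs. Values below 1 are shown as 1.0, since the new channel can then be left out.

| $m$ (GeV) | $m_\chi$ (GeV) | $E=35$ GeV | Any spectrum in 12–105 GeV | Degraded, $E=35$ GeV |
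|---|---|---|---|---|
| 0.60 | 0.20 | 1.2 / 1.0 | 1.0 / 1.0 | 1.0 / 1.0 |
| 0.78 | 0.26 | 1.5 / 1.3 | 1.1 / 1.0 | 1.3 / 1.0 |
| 1.03 | 0.34 | 2.0 / 1.7 | 1.4 / 1.2 | 1.7 / 1.4 |
| 1.55 | 0.52 | 3.3 / 2.8 | 2.1 / 1.7 | 2.7 / 2.2 |
| 3.00 | 1.00 | 6.6 / 5.5 | 4.1 / 3.5 | 5.3 / 4.3 |

The last column assumes 70% efficiency for the pion pair and an additional reducible background as large as the bound (18). The gain above 1 GeV survives these assumptions.

Lowering both hadronic normalisations by 30% reduces $G$ by at most 13%, because the background falls together with the signal.

The gain also saves beam time. The short run has one eighth of the protons of the long run. With the ρ⁰ channel, it surpasses the long electron-only run whenever $\langle\mathcal R\rangle>7.2$. At 35 GeV this holds for the two heaviest masses.

Finally, we compare with the lepton pair projection of Ref. [10], which uses $5.5\times10^{21}$ protons in neutrino mode at 574 m. Assume equal detector mass and equal DM production per proton. Its exposure is then $5\,(304/574)^2=1.40$ times that of a one-year dump run with $1.1\times10^{21}$ protons.

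We grant that search zero background and full efficiency, so it needs 2.3 events. The improvement in $Y$ over it is approximately

$$
\left[\frac{2.3}{1.40\times8.76}\,\frac{\sigma_\rho+\sigma_e}{\sigma_{\ell\ell}}\right]^{1/2}\simeq2.5,\ 2.5,\ 2.7,\ 3.0,\ 3.9
$$

for the five masses at 35 GeV. Against the better of the two earlier searches, the one-year gains are therefore about 1.3, 1.7, 2.8 and 3.9 at $m=0.78$, 1.03, 1.55 and 3 GeV.

## 8 Conclusion:

Exclusive ρ⁰ production gives DUNE a second low-background DM signal. It avoids the strong kinematic suppression of electron recoils, and G-parity keeps its irreducible background within a fixed multiple of theirs. At typical energies it yields more events than electron scattering for dark photons above about 0.6 GeV.

The improvement over existing DUNE projections is modest at the ρ/ω peak and grows to a factor of several at higher masses. We obtain no improvement for light mediators.

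### 8.1 Viability of the method:

The bounds rest on the dominance of vacuum exchange and on Eq. (10). We checked the coherent term against neutrino data on lighter nuclei, and the nucleon input against electroproduction. DUNE can test the coherent term on argon itself, through charged-current $\rho^\pm$ production in ordinary running.

We have not calculated the reducible backgrounds. They include G-odd exchanges, non-diffractive events with unseen neutral particles, and charged-current pion production with the muon mistaken for a pion. A detector study is needed, and the last column of Table 3 shows only how much room there is.

The method also applies to fermions. Their current tensor adds $-\lambda g^{\mu\nu}$ to $P^\mu P^\nu$, with $\lambda=Q^2$ for a Dirac particle and $\lambda=Q^2+4m_\chi^2$ for a Majorana particle. The rate is linear in $W_1$ and satisfies Eq. (6) at both ends of the interval (5), so Eq. (12) is unchanged. In the electron channel, the factor $1-Q^2/X$ gains a term $\lambda Q^2/8m_e^2E^2$. This raises the bound (7) by at most 4/3 and 3 respectively. Equation (24) therefore holds with $\mathcal R$ replaced by $3\mathcal R/4$ for Dirac DM and by $\mathcal R/3$ for Majorana DM.
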